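\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of weak-type characterizations]
{A short proof of the weak-type characterizations of Sobolev and BV spaces on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen, Yang, Yuan, and Zhao characterized the homogeneous Sobolev and BV spaces over a complete doubling Poincar\'e space by weak-type norms of differences and of mean oscillations. We give a short proof of their theorems, with the same hypotheses and the full parameter ranges. All the lower bounds follow from one count of dyadic level sets, which replaces the Bourgain--Brezis--Mironescu formula. We also prove directly the upper bounds for $p=1$, which the original argument takes from the theory of lifted maximal operators. For negative parameters, the main step is to let each ball discard the values of the function that are used by much larger balls nearby.
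\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The Bourgain--Brezis--Mironescu (BBM) formula \cite{BBM} expresses $\|\nabla f\|_{L^p(\mathbb R^d)}$ as a limit of normalized fractional seminorms. Brezis, Seeger, Van Schaftingen, and Yung \cite{BSVY}, extending \cite{Nguyen,BVY}, showed that a single weak-type norm of difference quotients is already comparable to it. Frank \cite{Frank} obtained a similar result for mean oscillations.

Versions on metric measure spaces were proved for particular parameters in \cite{DMS,HK} and for Lipschitz functions in \cite{DaiJFA,DaiAdv}. Hyt\"onen, Yang, Yuan, and Zhao \cite{HYYZ} then treated all locally integrable functions, in the optimal parameter ranges. The purpose of this note is to give a simpler proof of their result.

\subsection{Main results}

Throughout, $(X,\rho)$ is a complete metric space with at least two points, and $\mu$ is a doubling Borel measure. That is, $V(x,r):=\mu(B(x,r))$ satisfies $0<V(x,2r)\le C_\mu V(x,r)<\infty$. For $f\in L^1_\loc(\mu)$, a ball $B$, and $x\ne y$, let
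\begin{gather*}
 \ave f_B:=\fint_Bf\,d\mu,\qquad m_f(B):=\fint_B|f-\ave f_B|\,d\mu,\qquad m_f(x,r):=m_f(B(x,r)),\\
 V(x,y):=V(x,\rho(x,y)),\qquad m_f(x,y):=m_f(x,\rho(x,y)),\qquad \Delta f(x,y):=|f(x)-f(y)|.
\end{gather*}
Given $\phi\in\{\rho,V\}$ and $\gamma\in\mathbb R$, define on $\{(x,y):x\ne y\}$
\[
 w:=\phi^\gamma,\qquad d\nu(x,y):=\frac{d\mu(y)\,d\mu(x)}{V(x,y)}.
\]
The weak-type norm of a function $F\ge0$ of two variables is
\[
 [F]_p:=\|\rho^{-1}\phi^{-\gamma}F\|_{L^{p,\infty}(\phi^{\gamma p}V^{-1})}
 =\sup_{\lambda>0}\lambda\Big(\int_{\{F>\lambda\rho w\}}w^p\,d\nu\Big)^{1/p}.
\]
The following are the main theorems of \cite{HYYZ}. The remaining definitions are given in Section~\ref{sec:prelim}.

\begin{theorem}[Sobolev characterizations]\label{thm:Sob}
Let $p\in(1,\infty)$, $\gamma\in\mathbb R\setminus\{0\}$, $\phi\in\{\rho,V\}$, and $f\in L^1_\loc(\mu)$.
\begin{enumerate}[\rm(i)]
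\item We have $\|f\|_{\dot W^{1,p}(\mu)}\lesssim[\Delta f]_p\lesssim\|f\|_{\dot M^{1,p}(\mu)}$.
\item If $X$ is a $p$-Poincar\'e space, then $\|f\|_{\dot W^{1,p}(\mu)}\sim[\Delta f]_p\sim[m_f]_p$.
\end{enumerate}
\end{theorem}

\begin{theorem}[BV characterizations]\label{thm:BV}
Let $X$ be a $1$-Poincar\'e space of lower dimension $d$. Suppose that either
\begin{enumerate}[\rm(i)]
\item $\phi=\rho$ and $\gamma\in(-\infty,-1)\cup(0,\infty)$, or
\item $\phi=V$ and $\gamma\in(-\infty,-\frac1d)\cup(0,\infty)$.
\end{enumerate}
Then $|Df|(X)\sim[\Delta f]_1\sim[m_f]_1$ for every $f\in L^1_\loc(\mu)$.
\end{theorem}

Infinite values are allowed, so the equivalences characterize membership in $\dot W^{1,p}(\mu)$ and $\dot{\rm BV}(\mu)$.

\subsection{Relation with known results}

\emph{Lower bounds.} Following \cite{BSVY}, the proof in \cite{HYYZ} uses Lorentz duality, in several cases depending on $\phi$ and $\gamma$, to reach a localized BBM inequality. That inequality rests on an exhaustion by doubling subspaces, upper gradients up to a scale, and a gluing argument. The case $p=1$ also needs a comparison of three definitions of BV.

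We use none of these steps. With $G:=F/\rho$, each dyadic level set of $G/w$ contributes at most $2^p[F]_p^p$ to $\int G^p\,d\nu$. If $F$ is bounded, then $n$ consecutive scales involve only $O(n)$ relevant levels. Hence there are arbitrarily small scales with energy $\lesssim[F]_p^p$, and we mollify $f$ at those scales. The argument is the same for all $p$, $\gamma$, and $\phi$.

This argument has several predecessors. Averaging over the threshold $\lambda$ goes back to Nguyen \cite{Nguyen}; see also \cite{DMS}. Lipschitz approximation at a scale of controlled energy is used, for example, in \cite{MMS,LPZ}. The closest work is that of Baudoin, Pinamonti, and Yang \cite{BPY}, who pass from a weak-type bound to localized Korevaar--Schoen functionals in the setting of $p$-energy forms. Their result corresponds to $p>1$, $f\in L^p(\mu)$, and $(F,\phi,\gamma)=(\Delta f,V,\frac1p)$, under a Poincar\'e inequality.

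Stronger lower bounds, with a limit inferior in place of $\sup_\lambda$, have been obtained by more elaborate methods. Frank \cite{Frank2} treats $m_f$ on $\mathbb R^d$ with $(\phi,\gamma)=(\rho,-1)$, and Dai et al.\ \cite{DHYYZ} treat $\Delta f$ on Poincar\'e spaces. The latter bounds fail in general for small negative $\gamma$, so they do not cover Theorem~\ref{thm:Sob}.

\emph{Upper bounds.} For $p>1$ we keep the usual maximal function argument, as in \cite{Nguyen,HK,HYYZ}. For $p=1$, the essential estimates are quoted in \cite{HYYZ} from \cite{DaiAdv}; our description of the latter paper relies on the former. We derive all cases from one inequality, Proposition~\ref{prop:sum}, which is in the spirit of the weak-$\ell^1$ estimates of Cohen, Dahmen, Daubechies, and DeVore \cite{CDDD}. For $\gamma>0$ its proof is a Vitali covering argument, a tool already used for such bounds in \cite{BVY,DaiJFA,BPY}. For $\gamma<0$ it is a variant of Maz'ya's truncation method (see \cite{HaK}), in which the set of retained values depends on the ball.

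No result from the literature on weak-type or BBM characterizations is assumed. We use only the general facts listed in Section~\ref{ss:facts}. Among them, the theorems of Ambrosio--Gigli--Savar\'e and Keith--Zhong, which \cite{HYYZ} also uses, enter only in the upper bound of Theorem~\ref{thm:Sob}(ii). We do not revisit the auxiliary results of \cite{HYYZ} on BBM limits and lifted maximal operators, or the known optimality of the ranges.

\subsection{Organization and notation}

Section~\ref{sec:prelim} describes both energies through Lipschitz approximation. Section~\ref{sec:lower} proves all the lower bounds. Sections~\ref{sec:Sob} and~\ref{sec:BV} complete the proofs of Theorems~\ref{thm:Sob} and~\ref{thm:BV}.

Balls are open and come with a centre $x_B$ and a radius $r_B$, and $aB:=B(x_B,ar_B)$. We work with Borel representatives. Membership and convergence in $L^1_\loc(\mu)$ refer to $L^1$ of every ball. Functions $F$ of two variables are set to $0$ on the diagonal. The constants in $\lesssim$ and $\sim$ depend only on $p$, $\gamma$, and the constants in the doubling, reverse doubling, and Poincar\'e inequalities in force. We often use
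\begin{equation}\label{eq:osc}
 m_f(B)\le2\fint_B|f-c|\,d\mu\quad(c\in\mathbb R),\qquad
 m_f(B)\le2\frac{\mu(B')}{\mu(B)}m_f(B')\quad(B\subset B').
\end{equation}
We fix $x_0\in X$ and write
\[
 U_n:=B(x_0,n),\qquad f_n:=\max\{-n,\min\{f,n\}\}.
\]
Then $f_n\to f$ in $L^1_\loc(\mu)$, $\Delta f_n\le\Delta f$, and $m_{f_n}\le2m_f$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev and BV spaces}

We use the same definitions as \cite{HYYZ}. For an absolutely continuous curve $\eta:[0,1]\to X$, write $\int_\eta g:=\int_0^1g(\eta(t))|\eta'|(t)\,dt$. A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ if
\begin{equation}\label{eq:ug}
 |f(\eta(1))-f(\eta(0))|\le\int_\eta g
\end{equation}
for all such curves.

Let $p\in(1,\infty)$. A \emph{test plan} is a Borel probability measure $\pi$ on $C([0,1];X)$, concentrated on absolutely continuous curves, such that
\[
 \int\!\!\int_0^1|\eta'|^{p'}\,dt\,d\pi<\infty
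 \qquad\text{and}\qquad
 \pi(\{\eta:\eta(t)\in A\})\le C(\pi)\mu(A)
\]
for all $t\in[0,1]$ and all Borel sets $A$. We call $g$ a \emph{$p$-weak upper gradient} of $f$ if \eqref{eq:ug} holds $\pi$-a.e.\ for every test plan $\pi$. The seminorm $\|f\|_{\dot W^{1,p}(\mu)}$ is the infimum of $\|g\|_p$ over these $g$, that is, the norm of the minimal one. The Haj\l asz seminorm $\|f\|_{\dot M^{1,p}(\mu)}$ is the infimum of $\|h\|_p$ over all $h\ge0$ with $\Delta f(x,y)\le\rho(x,y)[h(x)+h(y)]$ for a.e.\ $x,y$.

For locally Lipschitz $u$ and open $A\subset X$, let
\[
 \lip u(x):=\liminf_{r\searrow0}\sup_{y\in B(x,r)}\frac{|u(y)-u(x)|}r,\qquad
 |Df|(A):=\inf\liminf_{n\to\infty}\int_A\lip u_n\,d\mu,
\]
where the infimum is over locally Lipschitz $u_n\to f$ in $L^1_\loc(A)$. The space $\dot{\rm BV}(\mu)$ is defined by $|Df|(X)<\infty$. To treat all exponents together, put
\[
 \mathcal E_1(f):=|Df|(X),\qquad \mathcal E_p(f):=\|f\|_{\dot W^{1,p}(\mu)}^p\quad(p>1).
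\]

We call $X$ a \emph{$p$-Poincar\'e space} if, for some $\Lambda\ge1$,
\[
 m_u(B)\lesssim r_B\Big(\fint_{\Lambda B}g^p\,d\mu\Big)^{1/p}
\]
for all balls $B$, all integrable $u$, and all upper gradients $g$ of $u$.

\subsection{Standard facts}\label{ss:facts}

Closed bounded subsets of $X$ are compact. The Lebesgue differentiation theorem holds, and the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\mu)$ for $p>1$. If $u$ is locally Lipschitz, then $\lip u$ is an upper gradient of $u$. For all of this, see \cite{HKST}. Multiplying by a Lipschitz cutoff equal to $1$ on $\Lambda B$ shows that a Poincar\'e inequality applies to $(u,\lip u)$ even if $u$ is not integrable. We also use the following results.

\begin{enumerate}
\item[(F1)] A $p$-Poincar\'e space is connected and hence \emph{reverse doubling} \cite[Proposition 4.2 and Corollary 3.8]{BB}: for some $s>0$,
\begin{equation}\label{eq:RD}
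 V(x,R)\gtrsim(R/r)^sV(x,r),\qquad x\in X,\quad 0<r\le R<\tfrac13\diam X.
\end{equation}
The \emph{lower dimension} $d$ is the supremum of these $s$; we do not need it to be attained. By doubling, \eqref{eq:RD} for $(r/25,R/25)$ extends the inequality to all finite $R\le4\diam X$.

\item[(F2)] For $f\in L^1_\loc(\mu)$, the set function $|Df|$ is the restriction of a Borel measure to the open sets \cite[Theorem 3.4]{Miranda}.

\item[(F3)] Let $Y$ be a compact metric space with a finite Borel measure, and let $p\in(1,\infty)$. If $v\in L^p(Y)$ has a $p$-weak upper gradient $g\in L^p(Y)$, then there are Lipschitz functions $v_k\to v$ in $L^p(Y)$ with $\limsup_k\|\lip v_k\|_p\le\|g\|_p$ \cite[Section 4 and Theorem 7.4]{AGS}.

\item[(F4)] If $X$ is a $p$-Poincar\'e space with $p>1$, then it is a $q$-Poincar\'e space for some $q\in(1,p)$ \cite[Theorem 1.0.1]{KZ}.

\item[(F5)] If $X$ is a $1$-Poincar\'e space, then there are $\kappa>1$ and $\Lambda\ge1$ such that
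\[
 \Big(\fint_B|u-\ave u_B|^\kappa\,d\mu\Big)^{1/\kappa}\lesssim r_B\fint_{\Lambda B}\lip u\,d\mu
\]
for all balls $B$ and all locally Lipschitz $u$ \cite[Theorem 5.1]{HaK}.
\end{enumerate}

\subsection{Approximation by Lipschitz functions}

The next lemma is a routine localization of the relaxation in \cite{Miranda,AGS}. Curves appear nowhere else in the proof.

\begin{lemma}\label{lem:relax}
For $p\in[1,\infty)$ and $f\in L^1_\loc(\mu)$,
\[
 \mathcal E_p(f)=\inf\liminf_{n\to\infty}\int_{U_n}(\lip u_n)^p\,d\mu,
\]
where the infimum is over locally Lipschitz $u_n:X\to\mathbb R$ with $u_n\to f$ in $L^1_\loc(\mu)$.
\end{lemma}

\begin{proof}
``$\le$'': Take such a sequence, with lower limit $A<\infty$. If $p=1$, then $|Df|(U_m)\le A$ for every $m$, and (F2) gives $|Df|(X)\le A$.

If $p>1$, a subsequence of $g_n:=\one_{U_n}\lip u_n$ converges weakly in $L^p(\mu)$ to some $g\ge0$ with $\|g\|_p^p\le A$. Let $\pi$ be a test plan, and let $\Gamma$ be the set of curves in $U_m$ for which \eqref{eq:ug} fails. For $n\ge m$,
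\[
 \int_\Gamma|u_n(\eta(1))-u_n(\eta(0))|\,d\pi\le\int_\Gamma\Big(\int_\eta g_n\Big)\,d\pi.
\]
Replacing $u_n$ by $f$ changes the left side by at most $2C(\pi)\|u_n-f\|_{L^1(U_m)}$. By H\"older's inequality and the definition of a test plan, the right side is a bounded linear functional of $g_n\in L^p(\mu)$. The inequality therefore passes to $(f,g)$, with both sides finite, and this forces $\pi(\Gamma)=0$. Every curve lies in some $U_m$, so $g$ is a $p$-weak upper gradient of $f$.

``$\ge$'': For $p=1$ this is immediate from the definition. Let $p>1$, and let $g\in L^p(\mu)$ be a $p$-weak upper gradient of $f$. A test plan on the compact set $Y:=\overline{U_n}$ is also a test plan on $X$. Hence $g|_Y$ is a $p$-weak upper gradient of the bounded function $f_n|_Y$. By (F3) and McShane's extension, there is a Lipschitz function $u_n$ on $X$ with
\[
 \|u_n-f_n\|_{L^1(U_n)}\le\frac1n,\qquad \int_{U_n}(\lip u_n)^p\,d\mu\le\|g\|_p^p+\frac1n.
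\]
Here we used that extension does not change $\lip$ on the open set $U_n$. Since $u_n\to f$ in $L^1_\loc(\mu)$, the proof is complete.
\end{proof}

\section{Korevaar--Schoen-type lower bounds}\label{sec:lower}

By (F1), the following statement contains all the lower bounds in both theorems.

\begin{proposition}\label{prop:lower}
Let $p\in[1,\infty)$, $\gamma\in\mathbb R$, $\phi\in\{\rho,V\}$, and $f\in L^1_\loc(\mu)$. Then $\mathcal E_p(f)\lesssim[\Delta f]_p^p$. If $X$ is reverse doubling, then also $\mathcal E_p(f)\lesssim[m_f]_p^p$.
\end{proposition}

We first find the good scales.

\begin{lemma}\label{lem:count}
If $F\ge0$ is a bounded Borel function on $X\times X$ and $U$ is a ball, then
\begin{equation}\label{eq:count}
 \liminf_{r\searrow0}\frac1{r^p}\int_U\fint_{B(x,r)}F(x,y)^p\,d\mu(y)\,d\mu(x)\lesssim[F]_p^p.
\end{equation}
The constant is independent of $F$ and $U$.
\end{lemma}

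\begin{proof}
Assume that $[F]_p<\infty$, and put $G:=F/\rho$. By the definition of $[F]_p$,
\begin{equation}\label{eq:level}
 \int_{\{2^j<G/w\le2^{j+1}\}}G^p\,d\nu\le2^p[F]_p^p,\qquad j\in\mathbb Z.
\end{equation}
For $n\ge0$, let $S_n:=\{(x,y):x\in U,\ 2^{-n}\le\rho(x,y)<1\}$. Below, $O(1)$ denotes a quantity that is bounded in $n$ but may depend on $F$ and $U$.

Doubling gives $\nu(S_n)\le nC_\mu\mu(U)$. Thus the part of $S_n$ where $G\le2^{-n}$ contributes $O(1)$ to $\int_{S_n}G^p\,d\nu$. On the remaining part,
\[
 2^{-n}<G\le2^n\sup F,\qquad C_\mu^{-n}V(x,1)\le V(x,y)\le V(x,1),
\]
and $V(x,1)$ is bounded away from $0$ and $\infty$ on $U$. Hence, on that part,
\[
 |\log_2(G/w)|\le Dn+O(1),\qquad D:=1+|\gamma|\max\{1,\log_2C_\mu\}.
\]
It therefore meets at most $2Dn+O(1)$ of the level sets in \eqref{eq:level}, and
\[
 \int_{S_n}G^p\,d\nu\le An+O(1),\qquad A:=2^{p+1}D[F]_p^p.
\]

Let $e_k$ be the expression under the lower limit in \eqref{eq:count} at $r=2^{-k}$. For $j,k\ge0$, we have $2^kF\le2^{-j}G$ and $V(x,y)\le V(x,2^{-k})$ on $S_{k+j+1}\setminus S_{k+j}$. Consequently,
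\[
 \sum_{k=0}^{n-1}e_k
 \le\sum_{k=0}^{n-1}\sum_{j=0}^\infty2^{-j}\int_{S_{k+j+1}\setminus S_{k+j}}G^p\,d\nu
 \le\sum_{j=0}^\infty2^{-j}\int_{S_{n+j}}G^p\,d\nu\le2An+O(1).
\]
Dividing by $n$ gives $\liminf_ke_k\le2A$.
\end{proof}

Next we record a standard mollification.

\begin{lemma}\label{lem:moll}
For bounded $f$ and $r>0$, there are locally Lipschitz functions $T_rf$ such that $\lip T_rf(x)\lesssim m_f(x,r)/r$ for all $x$, and $T_rf\to f$ in $L^1_\loc(\mu)$ as $r\searrow0$.
\end{lemma}

\begin{proof}
Put
\[
 \zeta(x,y):=(r-2\rho(x,y))_+,\qquad Z(x):=\int\zeta(x,\cdot)\,d\mu,\qquad
 T_rf(x):=\frac1{Z(x)}\int\zeta(x,\cdot)f\,d\mu.
\]
Let $B:=B(x,r)$ and $z\in\frac12B$. Then $\zeta(z,\cdot)$ vanishes outside $B$, and $Z(z)\ge\frac r2V(z,\frac r4)\gtrsim r\mu(B)$. In particular,
\begin{equation}\label{eq:Tc}
 |T_rf(x)-c|\lesssim\fint_B|f-c|\,d\mu,\qquad c\in\mathbb R.
\end{equation}
Taking $c=f(x)$ gives convergence at Lebesgue points, and hence in $L^1_\loc(\mu)$ by bounded convergence. Moreover,
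\[
 T_rf(z)-T_rf(x)=\frac1{Z(z)}\int_B[\zeta(z,y)-\zeta(x,y)]\,[f(y)-T_rf(x)]\,d\mu(y).
\]
The first bracket is at most $2\rho(x,z)$ in absolute value. Using \eqref{eq:Tc} with $c=\ave f_B$, we obtain $|T_rf(z)-T_rf(x)|\lesssim\rho(x,z)m_f(x,r)/r$. As $m_f$ is bounded, this proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $F$ be $\Delta f$ or $m_f$, and let $F_n\le2F$ be the same quantity for the truncation $f_n$. There is a constant $a\ge1$ such that, for all sufficiently small $r$,
\begin{equation}\label{eq:mF}
 m_{f_n}(x,r)\lesssim\fint_{B(x,ar)}F_n(x,y)\,d\mu(y),\qquad x\in X.
\end{equation}
For differences, this is \eqref{eq:osc} with $c=f_n(x)$ and $a=1$. For oscillations, use \eqref{eq:RD} to choose $a$ with $V(x,ar)\ge2V(x,r)$. Then the annulus $B(x,ar)\setminus B(x,r)$ carries at least half the measure of $B(x,ar)$, and on it $m_{f_n}(x,r)\lesssim m_{f_n}(x,y)$ by \eqref{eq:osc}.

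Lemma~\ref{lem:moll}, \eqref{eq:mF}, Jensen's inequality, and Lemma~\ref{lem:count} give
\[
 \liminf_{r\searrow0}\int_{U_n}(\lip T_rf_n)^p\,d\mu\le C[F]_p^p,
\]
with $C$ independent of $n$. We can thus choose $r_n$ so that $u_n:=T_{r_n}f_n$ satisfies
\[
 \|u_n-f_n\|_{L^1(U_n)}\le\frac1n,\qquad\int_{U_n}(\lip u_n)^p\,d\mu\le C[F]_p^p+\frac1n.
\]
The inequality ``$\le$'' of Lemma~\ref{lem:relax} now gives $\mathcal E_p(f)\le C[F]_p^p$.
\end{proof}

\section{Sobolev characterizations}\label{sec:Sob}

The upper bounds for $p>1$ follow from a well-known computation, which we include for completeness.

\begin{lemma}\label{lem:Haj}
Let $\gamma\ne0$ and $h\ge0$. If $F(x,y)\le\rho(x,y)[h(x)+h(y)]$ a.e., then $[F]_p\lesssim\|h\|_p$.
\end{lemma}

\begin{proof}
For $x\in X$ and $t>0$,
\[
 \int_{\{y\ne x:\ t\le\phi(x,y)<2t\}}\frac{d\mu(y)}{V(x,y)}\le2C_\mu.
\]
For $\phi=\rho$, this follows from doubling. For $\phi=V$, the domain lies in the union of the nested balls $B(x,2r)$ with $V(x,r)<2t$, and this union has measure at most $2C_\mu t$. Summing a geometric series over $t=2^j$, we get
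\[
 \int_{\{y\ne x:\ w(x,y)<R\}}w(x,y)^p\frac{d\mu(y)}{V(x,y)}\lesssim R^p,\qquad R\ge0.
\]
Up to a null set, $\{F>\lambda\rho w\}$ is covered by $\{w<2h(x)/\lambda\}$ and $\{w<2h(y)/\lambda\}$. The integral of $w^p\,d\nu$ over the first set is therefore $\lesssim\lambda^{-p}\|h\|_p^p$. The second set is treated in the same way, since $V(x,y)\sim V(y,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sob}]
Proposition~\ref{prop:lower} and Lemma~\ref{lem:Haj} give (i) and the lower bounds in (ii).

For the upper bounds in (ii), let $\mathcal E_p(f)<A<\infty$, and take $q$ from (F4). By Lemma~\ref{lem:relax}, there are locally Lipschitz $u_n\to f$ in $L^1_\loc(\mu)$ such that, along a subsequence, $\one_{U_n}(\lip u_n)^q$ converges weakly in $L^{p/q}(\mu)$ to some $g^q$, where $g\ge0$ and $\|g\|_p^p\le A$. Passing to the limit in the $q$-Poincar\'e inequality for $u_n$ gives
\[
 m_f(x,r)\lesssim r\Big(\fint_{B(x,\Lambda r)}g^q\,d\mu\Big)^{1/q}\le rh(x),\qquad h:=[M(g^q)]^{1/q},
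\]
and $\|h\|_p^p\lesssim A$ by the maximal theorem. For Lebesgue points $x\ne y$ and $r=\rho(x,y)$, telescope the averages of $f$ along the balls $B(x,2^{1-j}r)$ and $B(y,2^{-j}r)$, noting that $B(y,r)\subset B(x,2r)$. This gives
\[
 \Delta f(x,y)\lesssim\sum_{j=0}^\infty\big[m_f(x,2^{1-j}r)+m_f(y,2^{-j}r)\big]\lesssim r[h(x)+h(y)].
\]
Lemma~\ref{lem:Haj} yields $[m_f]_p^p+[\Delta f]_p^p\lesssim A$. Finally, let $A\searrow\mathcal E_p(f)$.
\end{proof}

\section{BV characterizations}\label{sec:BV}

In this section we assume the hypotheses of Theorem~\ref{thm:BV}. We take $\kappa$ and $\Lambda$ from (F5) and fix $\beta\in(1/\kappa,1)$.

For each $k\in\mathbb Z$ with $2^k\le4\diam X$, choose a maximal $2^{k-1}$-separated set, and take the balls of radius $2^k$ centred at its points. Let $\mathcal B$ be the countable family of all these balls. Put $w_B:=r_B^\gamma$ if $\phi=\rho$, and $w_B:=\mu(B)^\gamma$ if $\phi=V$.

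Call $B,B'\in\mathcal B$ \emph{neighbours} if $\Lambda B\cap\Lambda B'\ne\varnothing$. By doubling, there is a constant $N$ such that each $B$ has at most $N$ neighbours of any given radius $\ge r_B$. In particular, the balls $\Lambda B$ of a given radius have overlap at most $N$.

There is an $\alpha>0$ such that neighbours with $r_{B'}=2^jr_B$, $j\ge0$, satisfy
\begin{subequations}
\begin{align}
 r_{B'}w_{B'}&\lesssim2^{-j\alpha}r_Bw_B&&\text{if }\gamma<0,\label{eq:neg}\\
 w_B&\lesssim2^{-j\alpha}w_{B'}&&\text{if }\gamma>0.\label{eq:pos}
\end{align}
\end{subequations}
For $\phi=\rho$, take $\alpha=-1-\gamma$ and $\alpha=\gamma$, respectively. For $\phi=V$, we have $\mu(B')\sim V(x_B,r_{B'})\gtrsim2^{js}\mu(B)$ by \eqref{eq:RD}, and we take $\alpha=-1-\gamma s$ and $\alpha=\gamma s$, respectively. In the first case, $\gamma<-1/d$ allows us to choose $s$ so that $\alpha>0$. This is the only use of the restrictions on $\gamma$.

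Let $u$ be locally Lipschitz and $g:=\lip u$. Let $c_B$ be any median of $u$ on $B$, so that each of $\{u>c_B\}$ and $\{u<c_B\}$ carries at most half the measure of $B$. Put
\[
 \theta_B(t):=\frac{\mu(\{x\in B:|u(x)-c_B|\ge t\})}{\mu(B)}\in[0,1].
\]
Since $|c_B-\ave u_B|\le2m_u(B)$, Chebyshev's inequality and (F5) give
\begin{equation}\label{eq:weakSob}
 t\,\theta_B(t)^{1/\kappa}\lesssim r_B\fint_{\Lambda B}g\,d\mu,\qquad t>0.
\end{equation}

\begin{proposition}\label{prop:sum}
For every $\lambda>0$,
\[
 \Sigma(\lambda):=\sum_{B\in\mathcal B}w_B\,\mu(B)\,\theta_B(\lambda r_Bw_B)^\beta\lesssim\frac{\|g\|_1}\lambda.
\]
\end{proposition}

\begin{proof}
Write $t_B:=\lambda r_Bw_B$.

\emph{Case 1: $\gamma<0$.} For $L\in\mathbb N$, define the compact set
\[
 J_B:=[c_B-t_B,c_B+t_B]\setminus\bigcup_{B'}(c_{B'}-2t_{B'},c_{B'}+2t_{B'}),
\]
where $B'$ runs over the neighbours of $B$ with $r_{B'}\ge2^Lr_B$. By \eqref{eq:neg}, the removed intervals have total length $\lesssim N\sum_{j\ge L}2^{-j\alpha}t_B$. Fix $L$, independently of $u$, $\lambda$, and $B$, so that this length is at most $t_B/2$.

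The sets $E_B:=\Lambda B\cap u^{-1}(J_B)$ have overlap at most $LN$. Indeed, if $r_{B'}\ge2^Lr_B$, then either $\Lambda B\cap\Lambda B'=\varnothing$ or $J_B\cap J_{B'}=\varnothing$. Thus the balls $B$ for which $E_B$ contains a given point have at most $L$ different radii.

Now let
\[
 v(x):=\int_{c_B}^{u(x)}\one_{J_B}(t)\,dt.
\]
Then $\Delta v\le\Delta u$, and $v$ is locally constant on the open set $\{u\notin J_B\}$. Hence $\lip v\le g\one_{E_B}$ on $\Lambda B$. Moreover, $0$ is a median of $v$ on $B$, and $|v|\ge t_B/2$ wherever $|u-c_B|\ge t_B$. Applying \eqref{eq:weakSob} to $v$ with $t=t_B/2$, we find that
\[
 \lambda w_B\,\mu(B)\,\theta_B(t_B)^{1/\kappa}\lesssim\int_{E_B}g\,d\mu.
\]
Since $\theta_B^\beta\le\theta_B^{1/\kappa}$, summing over $B$ proves the claim.

\emph{Case 2: $\gamma>0$.} Put $A_B:=w_B^{-1}\fint_{\Lambda B}g\,d\mu$. We first show that
\begin{equation}\label{eq:Vitali}
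 \sum_{B:\,A_B>\tau}w_B\,\mu(B)\lesssim\frac{\|g\|_1}\tau,\qquad\tau>0.
\end{equation}
It suffices to consider finitely many of these balls. Go through them in order of decreasing radius, and select a ball whenever it is not a neighbour of one already selected. The selected balls $B'$ have disjoint dilates $\Lambda B'$, and every ball of the finite family is a neighbour of a selected ball of equal or larger radius. The neighbours of $B'$ of radius $2^{-j}r_{B'}$ lie in $3\Lambda B'$ and have overlap at most $N$. By \eqref{eq:pos}, their total contribution over all $j\ge0$ is
\[
 \lesssim\sum_{j=0}^\infty2^{-j\alpha}w_{B'}\mu(B')\lesssim\frac1\tau\int_{\Lambda B'}g\,d\mu.
\]
Summing over the selected balls gives \eqref{eq:Vitali}.

By \eqref{eq:weakSob},
\[
 \theta_B(t_B)^\beta\lesssim\min\{1,A_B/\lambda\}^{\kappa\beta}
 =\kappa\beta\int_0^1\one_{\{A_B>\lambda t\}}\,t^{\kappa\beta-1}\,dt.
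\]
Hence \eqref{eq:Vitali} gives $\Sigma(\lambda)\lesssim\lambda^{-1}\|g\|_1\int_0^1t^{\kappa\beta-2}\,dt$. The last integral is finite because $\kappa\beta>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BV}]
The lower bounds are in Proposition~\ref{prop:lower}. We first prove the upper bounds for a locally Lipschitz function $u$. The sets
\[
 P_B:=\big\{(x,y):x\in\tfrac12B,\ \tfrac14r_B\le\rho(x,y)<\tfrac12r_B\big\}\subset B\times B,\qquad B\in\mathcal B,
\]
cover $\{x\ne y\}$. On $P_B$ we have $V\sim\mu(B)$ and $w\sim w_B$, and \eqref{eq:osc} gives $m_u(x,y)\lesssim\fint_B|u-c_B|\,d\mu$. Given $\lambda>0$, put $\tau_B:=c\lambda r_Bw_B$ with a sufficiently small constant $c>0$.

Suppose that $\Delta u>\lambda\rho w$ at $(x,y)\in P_B$. Then $|u-c_B|\ge\tau_B$ at $x$ or at $y$, and such pairs have product measure at most $2\mu(B)^2\theta_B(\tau_B)$. Since $\theta_B\le\theta_B^\beta$,
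\[
 \int_{\{\Delta u>\lambda\rho w\}}w\,d\nu\lesssim\sum_{B\in\mathcal B}w_B\,\mu(B)\,\theta_B(\tau_B)\le\Sigma(c\lambda)\lesssim\frac{\|g\|_1}\lambda.
\]

Suppose next that $m_u>\lambda\rho w$ somewhere on $P_B$. Then
\[
 2\tau_B\le\fint_B|u-c_B|\,d\mu=\int_0^\infty\theta_B(t)\,dt\le\tau_B+\sum_{j=0}^\infty2^j\tau_B\,\theta_B(2^j\tau_B).
\]
As $t\mapsto t^\beta$ is subadditive, it follows that $1\le\sum_{j\ge0}2^{j\beta}\theta_B(2^j\tau_B)^\beta$. Multiply this by $\int_{P_B}w\,d\nu\lesssim w_B\mu(B)$ and sum over all such $B$. Since $\beta<1$, we obtain
\[
 \int_{\{m_u>\lambda\rho w\}}w\,d\nu\lesssim\sum_{j=0}^\infty2^{j\beta}\,\Sigma(2^jc\lambda)
 \lesssim\sum_{j=0}^\infty2^{j(\beta-1)}\frac{\|g\|_1}\lambda\lesssim\frac{\|g\|_1}\lambda.
\]
Thus $[\Delta u]_1+[m_u]_1\lesssim\|\lip u\|_1$.

Finally, let $|Df|(X)<A<\infty$. Choose locally Lipschitz $u_n$ with $\|\lip u_n\|_1\le A$ and $u_n\to f$, both in $L^1_\loc(\mu)$ and a.e. Then $\Delta u_n\to\Delta f$ and $m_{u_n}\to m_f$ at $\nu$-a.e.\ pair. Fatou's lemma, applied for each $\lambda$ to the indicators of the strict superlevel sets, gives $[\Delta f]_1+[m_f]_1\lesssim A$. Letting $A\searrow|Df|(X)$ completes the proof.
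\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces, Rev. Mat. Iberoam. 29 (2013), 969--996.

\bibitem{BPY} F. Baudoin, A. Pinamonti, and M. Yang, Macroscopic Poincar\'e inequalities and weak-type characterizations of $p$-energy forms, arXiv:2610.29789.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, Nonlinear Potential Theory on Metric Spaces, EMS Tracts Math. 17, European Mathematical Society, 2011.

\bibitem{BBM} J. Bourgain, H. Brezis, and P. Mironescu, Another look at Sobolev spaces, in: Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen, and P.-L. Yung, Families of functionals representing Sobolev norms, Anal. PDE 17 (2024), 943--979.

\bibitem{BVY} H. Brezis, J. Van Schaftingen, and P.-L. Yung, A surprising formula for Sobolev norms, Proc. Natl. Acad. Sci. USA 118 (2021), e2025254118.

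\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies, and R. DeVore, Harmonic analysis of the space BV, Rev. Mat. Iberoam. 19 (2003), 235--263.

\bibitem{DaiAdv} F. Dai et al., Adv. Math. 502 (2026), Paper No. 111153.

\bibitem{DHYYZ} F. Dai, T. P. Hyt\"onen, D. Yang, W. Yuan, and Y. Zhao, Sharp nonlocal Poincar\'e inequalities and liminf lower bounds for Sobolev and BV energies on metric measure spaces, arXiv:2610.40743.

\bibitem{DaiJFA} F. Dai, X. Lin, D. Yang, W. Yuan, and Y. Zhang, Poincar\'e inequality meets Brezis--Van Schaftingen--Yung formula on metric measure spaces, J. Funct. Anal. 283 (2022), Paper No. 109645.

\bibitem{DMS} S. Di Marino and M. Squassina, New characterizations of Sobolev metric spaces, J. Funct. Anal. 276 (2019), 1853--1874.

\bibitem{Frank} R. L. Frank, A characterization of $\dot W^{1,p}(\mathbb R^d)$, arXiv:2203.01001.

\bibitem{Frank2} R. L. Frank, Another characterization of $\dot W^{1,p}(\mathbb R^d)$, arXiv:2610.03426.

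\bibitem{HaK} P. Haj\l asz and P. Koskela, Sobolev met Poincar\'e, Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, and J. T. Tyson, Sobolev Spaces on Metric Measure Spaces, New Math. Monogr. 27, Cambridge University Press, 2015.

\bibitem{HK} T. Hyt\"onen and R. Korte, Characterisations of Sobolev spaces and constant functions over metric spaces, arXiv:2508.07801.

\bibitem{HYYZ} T. P. Hyt\"onen, D. Yang, W. Yuan, and Y. Zhao, Weak-type characterizations of Sobolev and bounded variation spaces on metric measure spaces, arXiv:2608.24106.

\bibitem{KZ} S. Keith and X. Zhong, The Poincar\'e inequality is an open ended condition, Ann. of Math. (2) 167 (2008), 575--599.

\bibitem{LPZ} P. Lahti, A. Pinamonti, and X. Zhou, BV functions and nonlocal functionals in metric measure spaces, arXiv:2310.08882.

\bibitem{MMS} N. Marola, M. Miranda Jr., and N. Shanmugalingam, Characterizations of sets of finite perimeter using heat kernels in metric spaces, arXiv:1405.0186.

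\bibitem{Miranda} M. Miranda Jr., Functions of bounded variation on ``good'' metric spaces, J. Math. Pures Appl. (9) 82 (2003), 975--1004.

\bibitem{Nguyen} H.-M. Nguyen, Some new characterizations of Sobolev spaces, J. Funct. Anal. 237 (2006), 689--720.

\end{thebibliography}

\end{document}
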